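\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools,esint,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
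\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Td}{\mathbb{T}^d}
\newcommand{\ep}{\varepsilon}
\newcommand{\wk}{\rightharpoonup}
\newcommand{\pl}{\mathfrak{p}}
\newcommand{\Me}{\mathsf{M}_\ep}
\newcommand{\QA}{Q_{\A}}
\newcommand{\fh}{f_{\mathrm{hom}}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}

\title[High-contrast homogenization under constant rank constraints]
{High-contrast homogenization under arbitrary constant rank constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{homogenization, high contrast, $\Gamma$-convergence,
$\A$-quasiconvexity, $\A$-free extension, Korn inequality}

\begin{document}

\begin{abstract}
We compute the $\Gamma$-limit of the energy of a stiff matrix with soft periodic
inclusions, for fields in the kernel of a homogeneous differential operator $\A$.
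Davoli, Kru\v{z}\'ik and Pagliari treated first-order operators of constant rank
that have a null-average property and admit constraint-preserving extensions.
We remove both hypotheses, allow any order and any diverging contrast, and identify
the soft contribution in terms of the $\A$-quasiconvex envelope.
Constant rank is the only assumption left on $\A$, and it cannot be omitted.
We also solve the extension problem for inclusions of class $C^1$: extensions exist
if and only if the Pl\"ucker coordinates of the symbol, divided by their greatest
common divisor, have no common nontrivial complex zero.
The same condition characterizes Korn's inequality modulo the kernel for the adjoint
operator on bounded $C^1$ domains.
It always holds in the plane, and it fails for a first-order operator in dimension three.
\end{abstract}

\maketitle
{\parskip=0pt\tableofcontents}

\section{Introduction}

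A composite has high contrast when the moduli of its constituents differ by a factor
that diverges as the microstructure becomes finer. In continuum models the state
variable, be it a strain, a stress or an electromagnetic field, usually solves a
linear system $\A u=0$. The energy controls this field in the stiff phase, but only
very weakly in the soft one. The usual remedy is to discard the values taken in the
soft phase and to replace them by an extension of those taken in the stiff phase.
The extension must again solve $\A u=0$. In this paper we show that such extensions
need not exist, we determine when they do, and we carry out the homogenization
without them.

Let $\Omega\subset\R^d$ be bounded and open, let $Q=(0,1)^d$, and let $D_0\Subset Q$
be an open set of measure $\vartheta$. The soft phase $\Omega_{0,\ep}$ consists of
$\ep$-periodically arranged copies of $\ep D_0$, and the stiff phase $\Omega_{1,\ep}$
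is the rest of $\Omega$. We study the energies
\begin{equation}\label{eq:intro}
\int_{\Omega_{0,\ep}} f_{0,\ep}(\delta_\ep u)\de x
+\int_{\Omega_{1,\ep}} f_1\Big(\frac x\ep,u\Big)\de x,
\qquad \A u=0\ \text{ in }\Omega,
\end{equation}
where $\delta_\ep\to0$, the densities have $p$-growth and need not be convex, and
$f_{0,\ep}\to f_0$.

For $\delta_\ep=\ep$ and $\A$ of first order and constant rank, these energies were
introduced by {\sc E.~Davoli, M.~Kru\v{z}\'ik \& V.~Pagliari} \cite{DKP}.
Their $\Gamma$-convergence theorem requires two further hypotheses: $\A$-free fields
supported in an inclusion have zero mean, and $\A$-free fields can be extended from
$\Omega_{1,\ep}$ to $\Omega$ with uniform bounds. Our first result,
Theorem~\ref{thm:main}, needs neither. Informally, it reads as follows.

\begin{theorem*}
For every homogeneous operator $\A$ of constant rank and every $\delta_\ep\to0$,
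the energies \eqref{eq:intro} are equicoercive and $\Gamma$-converge to
\[
\vartheta\int_\Omega \QA f_0(w)\de x+\int_\Omega \fh(u)\de x .
\]
Here the $\A$-free field $u$ is the limit of the cell averages of the constrained
components of $u_\ep$, and $\vartheta w$ is the weak limit of $\delta_\ep u_\ep$.
\end{theorem*}

The field $w$ takes values in the space of components on which $\A$ does not act,
so it vanishes for most operators of interest. The proof rests on a substitute for
extension. If $\A$ has order $k$, then $\A u$ is, up to sign, the $k$-fold divergence
of $Au$ for a constant linear map $A$. In each cell we replace $Au$ by a tensor field
that acts in the same way on $k$-th gradients and is controlled by the stiff phase.
This is always possible because the new field is allowed to leave the range of $A$.
It suffices for estimating the error made by a cut-off that is constant on each cell.

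The paper \cite{DKP} leaves open whether its extension hypothesis holds for all
operators of constant rank. It also asks whether all such operators satisfy a Korn
inequality modulo their kernel on regular bounded domains, a question raised again by
{\sc A.~Arroyo-Rabasa} \cite{AR}. Theorem~\ref{thm:ext} answers both.

\begin{theorem*}
Let $D_0$ be of class $C^1$. Then $\A$-free extensions into $D_0$ exist if and only if
$\A^*$ satisfies Korn's inequality modulo its kernel on $D_0$. Both are equivalent to
the absence of nontrivial complex zeros of a vector polynomial $\pl$, computed from
the minors of the symbol.
\end{theorem*}

For instance, both properties fail on a ball in $\R^3$ for the constant rank system
\begin{equation}\label{eq:bad}
\partial_1u_1+\partial_2u_2+\partial_3u_3=0,\qquad
\partial_1u_2-\partial_2u_1+\partial_3u_4=0 .
\end{equation}
For this system the compactness assertion of \cite{DKP} does not hold, whereas our
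first theorem applies.

We close with some remarks on the literature. The variational theory of constant rank
constraints was developed by {\sc I.~Fonseca \& S.~M\"uller} \cite{FM}. For
homogenization in that setting see \cite{BFL,FK} and, in the random case, \cite{DFF}.
Nonconvex high-contrast energies of gradients were analyzed by
{\sc M.~Cherdantsev \& K.~D.~Cherednichenko} \cite{CC}. The separate treatment of the
two phases, which we keep, comes from \cite{CC,DKP}.

Extension theorems are known for gradients \cite{ACDP}, for solenoidal fields
\cite{KMPT,GS2}, and for the de Rham complex \cite{Licht}. On the whole space, Korn's
inequality modulo the kernel is equivalent to constant rank \cite{GR}. On domains it
was proved by {\sc K.~T.~Smith} \cite{Smith} for operators whose symbol is injective
at all nonzero complex frequencies, and in \cite{AR} for operators whose symbol has
constant image. Our criterion includes both classes. Constant rank over $\CC$ was
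studied in \cite{GS1,HNR}. Under that condition {\sc S.~Schiffer} \cite{Schiffer}
characterized the differential expressions that the operator controls on a domain up to
a finite-dimensional space. As we shall see, constant rank over $\CC$ is sufficient
for our criterion, but not necessary.

\subsection{Structure of the paper}
Section~\ref{sec:setting} contains the hypotheses and the statements, and
Section~\ref{sec:prel} the algebraic and Fourier-analytic tools. In
Section~\ref{sec:proof} we prove Theorem~\ref{thm:main}, taking for granted the
asymptotics of the two phases, which are established in Sections~\ref{sec:soft}
and~\ref{sec:stiff}. Section~\ref{sec:adm} deals with extensions and Korn's
inequality, and ends with examples.

\section{Setting and main results}\label{sec:setting}

Throughout, $d\ge2$, $p\in(1,\infty)$ and $q=p/(p-1)$. Limits in $\ep$ are taken along
an arbitrary vanishing sequence. The letter $c$ denotes constants independent of $\ep$.
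Unless otherwise specified, $\wk$ is weak convergence in $L^p(\Omega)$. Cubes are open
and have sides parallel to the axes.

\subsection{Energy functionals}
Let $\Omega\subset\R^d$ and $D_0\Subset Q$ be nonempty bounded open sets, with
$|\partial D_0|=0$. No other regularity and no connectedness is required. We set
$D_1=Q\setminus\overline{D_0}$ and $\vartheta=|D_0|$, and we let $\chi_i$ be the
$Q$-periodic extension of the characteristic function of $D_i$. A \emph{cell} is a cube
$\ep(Q+z)$ with $z\in\Z^d$. Let $\hat Z_\ep$ index the cells contained in $\Omega$, and
let $\hat\Omega_\ep$ be their union. We fix any sets $Z_\ep$ with
\[
\hat Z_\ep\subset Z_\ep\subset\{z\in\Z^d:\ep(\overline{D_0}+z)\subset\Omega\};
\]
the largest choice is the one made in \cite{DKP}. The two phases are
\[
\Omega_{0,\ep}=\bigcup_{z\in Z_\ep}\ep(D_0+z),\qquad
\Omega_{1,\ep}=\Omega\setminus\overline{\Omega_{0,\ep}},
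\]
with characteristic functions $\chi_{0,\ep}$ and $\chi_{1,\ep}$. Note that
$|\Omega\setminus\hat\Omega_\ep|\to0$ and that $\chi_{0,\ep}\to\vartheta$ weakly$^*$
in $L^\infty(\Omega)$.

The densities satisfy the same hypotheses as in \cite{DKP}. For some
$\lambda,\Lambda,L>0$:
\begin{description}
\item[H1] $f_{0,\ep}\colon\R^N\to\R$ is continuous and
$f_1\colon\R^d\times\R^N\to\R$ is Carath\'eodory;
\item[H2] $f_1$ is $Q$-periodic in its first variable;
\item[H3] for $f=f_{0,\ep}$, and for $f=f_1(y,\cdot)$ with a.e.\ $y$, one has
$\lambda|\xi|^p-\Lambda\le f(\xi)\le\Lambda(1+|\xi|^p)$;
\item[H4] the same functions satisfy
$|f(\xi)-f(\xi')|\le L(1+|\xi|^{p-1}+|\xi'|^{p-1})|\xi-\xi'|$;
\item[H5] $f_{0,\ep}$ converges pointwise to a function $f_0$.
\end{description}
By {\bf H4}, the convergence in {\bf H5} is locally uniform. We write
\[
\F_{0,\ep}(v)=\int_{\Omega_{0,\ep}}f_{0,\ep}(v)\de x,\qquad
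\F_{1,\ep}(u)=\int_{\Omega_{1,\ep}}f_1\Big(\frac x\ep,u\Big)\de x .
\]

\subsection{The differential constraint}
Let $k\ge1$ and
\[
\A u=\sum_{|\alpha|=k}A^{(\alpha)}\partial^\alpha u,\qquad
\bA[\zeta]=\sum_{|\alpha|=k}\zeta^\alpha A^{(\alpha)}\quad(\zeta\in\CC^d),
\]
where the $A^{(\alpha)}$ are real $M\times N$ matrices. The formal adjoint is
$\A^*=(-1)^k\sum_\alpha (A^{(\alpha)})^T\partial^\alpha$. Except in
Example~\ref{ex:rank}, we assume that $\A$ has \emph{constant rank}: there is $r\ge1$
such that $\rank\bA[\omega]=r$ for all $\omega\in\R^d\setminus\{0\}$.

A field is $\A$-free in an open set if $\A u=0$ there in the sense of distributions.
A field on $Q$ is $\A$-free on $\Td$ if its periodic extension is $\A$-free in $\R^d$.
Let $U$ be the space of $\A$-free fields in $L^p(\Omega;\R^N)$. Given positive numbers
$\delta_\ep\to0$, the total energy is
\[
\F_\ep(u)=\F_{0,\ep}(\delta_\ep u)+\F_{1,\ep}(u)\quad\text{if }u\in U,
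\qquad \F_\ep(u)=+\infty\quad\text{otherwise}.
\]

Two algebraic objects enter the statements. The first is the subspace
\[
K=\bigcap_{|\alpha|=k}\ker A^{(\alpha)}\subset\R^N .
\]
Every $K$-valued field is $\A$-free. We denote by $P$ the orthogonal projection onto
$K^\perp$. Operators with $K=\{0\}$ are called cocanceling \cite{VS}.

For the second, choose $r$ rows of $\bA[\zeta]$ whose exterior product is not
identically zero, and divide this product by the greatest common divisor of its
components. The result is a homogeneous polynomial
\[
\pl(\zeta)=\big(\pl_I(\zeta)\big)_{I\subset\{1,\dots,N\},\,|I|=r}\in\textstyle\bigwedge^r\CC^N
\]
with real coefficients and coprime components. We call it the \emph{Pl\"ucker
polynomial} of $\A$. By Lemma~\ref{lem:plucker}, it is unique up to a constant factor.

For later comparison we record the two additional hypotheses of \cite{DKP}.
\emph{We do not assume them.}
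\begin{description}
\item[A1] Every $u\in L^p(Q;\R^N)$ that is $\A$-free on $\Td$ and vanishes in $D_1$
has zero mean.
\item[A2] There are maps $\mathsf E_\ep\colon U\to U$, $\ep>0$, such that
$\mathsf E_\ep u=u$ in $\Omega_{1,\ep}$,
$\|\mathsf E_\ep u\|_{L^p(\Omega)}\le c\|u\|_{L^p(\Omega_{1,\ep})}$, and
$\{\mathsf E_\ep u_\ep\}$ is $p$-equiintegrable whenever $\{u_\ep\}\subset U$ is.
\end{description}
The one-cell version of the extension property is:
\begin{description}
\item[E] There is $c>0$ such that every $u\in L^p(Q;\R^N)$ that is $\A$-free in $Q$
coincides in $D_1$ with a field $\tilde u$ that is $\A$-free in $Q$ and satisfies
$\|\tilde u\|_{L^p(Q)}\le c\|u\|_{L^p(D_1)}$.
\end{description}

\subsection{Main results}
For $v\in L^1(\Omega)$, let $\Me v$ equal the mean of $v$ on each cell contained in
$\Omega$, and zero outside $\hat\Omega_\ep$.

\begin{definition}
A sequence $\{u_\ep\}\subset L^p(\Omega;\R^N)$ \emph{converges in average} to
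$(u,w)\in U\times L^p(\Omega;K)$ if
\[
\Me Pu_\ep\wk Pu\qquad\text{and}\qquad \delta_\ep u_\ep\wk\vartheta w .
\]
Following \cite{DKP}, we say that it \emph{converges in the high-contrast sense} to $u$
if $\delta_\ep u_\ep\wk0$ and there are $\tilde u_\ep\in U$ with $\tilde u_\ep=u_\ep$
in $\Omega_{1,\ep}$ and $\tilde u_\ep\wk u$.
\end{definition}

Let $X_n$ be the space of $nQ$-periodic, $\A$-free fields in
$L^p_{\mathrm{loc}}(\R^d;\R^N)$ with zero mean. We define
\[
\QA f(\xi)=\inf_{v\in X_1}\int_Q f(\xi+v)\de y,\qquad
\fh(\xi)=\inf_{n\ge1}\ \inf_{v\in X_n}\fint_{nQ}\chi_1(y)f_1(y,\xi+v)\de y,
\]
and
\[
\F_0(w)=\vartheta\int_\Omega\QA f_0(w)\de x,\qquad
\F_1(u)=\int_\Omega\fh(u)\de x,\qquad \F(u,w)=\F_0(w)+\F_1(u).
\]
Convergence in average determines $Pu$ rather than $u$. Accordingly, $\F_1(u)$ depends
only on $Pu$, see Lemma~\ref{lem:dens}.

\begin{theorem}\label{thm:main}
Let $\A$ have constant rank, let {\bf H1}--{\bf H5} hold, and let $\delta_\ep\to0$.
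\begin{enumerate}
\item If $\sup_\ep\F_\ep(u_\ep)<\infty$, then a subsequence of $\{u_\ep\}$ converges
in average.
\item If $\{u_\ep\}$ converges in average to $(u,w)$, then
$\F(u,w)\le\liminf_\ep\F_\ep(u_\ep)$.
\item Every $(u,w)\in U\times L^p(\Omega;K)$ is the limit in average of a sequence
with $\F_\ep(u_\ep)\to\F(u,w)$.
\item For every $u\in U$,
\[
\F(u,0)=\inf\Big\{\liminf_{\ep\to0}\F_\ep(u_\ep)\Big\}
=\inf\Big\{\limsup_{\ep\to0}\F_\ep(u_\ep)\Big\},
\]
where both infima run over the sequences that converge to $u$ in the high-contrast sense.
\end{enumerate}
\end{theorem}

As usual, (1)--(3) imply that $\inf\F_\ep\to\min\F$, and that almost minimizers
converge in average, up to subsequences, to minimizers of $\F$. The two phases are
described by the following propositions, stated under the hypotheses of the theorem.

\begin{proposition}[Soft component]\label{prop:soft}
Let $w\in L^p(\Omega;K)$.
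\begin{enumerate}
\item If $v_\ep\in U$, $v_\ep\wk\vartheta w$ and
$\|v_\ep\|_{L^p(\Omega_{1,\ep})}\to0$, then $\F_0(w)\le\liminf_\ep\F_{0,\ep}(v_\ep)$.
\item For every $\gamma>0$ there are $v_\ep\in U$, vanishing in $\Omega_{1,\ep}$, such
that $v_\ep\wk\vartheta w$ and $\limsup_\ep\F_{0,\ep}(v_\ep)\le\F_0(w)+\gamma$.
\end{enumerate}
\end{proposition}

\begin{proposition}[Stiff component]\label{prop:stiff}
Let $u\in U$.
\begin{enumerate}
\item If $u_\ep\in U$ and $\Me Pu_\ep\wk Pu$, then
$\F_1(u)\le\liminf_\ep\F_{1,\ep}(u_\ep)$.
\item For every $\gamma>0$ there are $\tilde u_\ep\in U$ such that $\tilde u_\ep\wk u$
and $\limsup_\ep\F_{1,\ep}(\tilde u_\ep)\le\F_1(u)+\gamma$.
\end{enumerate}
\end{proposition}

Our second main result concerns extensions. In (d) and (e), $\ker\A^*$ is the kernel in
$W^{k,q}(D;\R^M)$ and $\psi$ ranges over that space.

\begin{theorem}\label{thm:ext}
Let $\A$ have constant rank. The following are equivalent.
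\begin{enumerate}[label=\textup{(\alph*)}]
\item $\pl(\zeta)\ne0$ for every $\zeta\in\CC^d\setminus\{0\}$.
\item {\bf A2} holds, with $Z_\ep=\hat Z_\ep$, for every $\Omega$ and every $D_0$ with
Lipschitz boundary.
\item {\bf E} holds for some $D_0$ with $C^1$ boundary.
\item For every bounded open set $D$ with Lipschitz boundary there is a bounded linear
projection $\mathsf P$ onto $\ker\A^*$ such that
$\|\psi-\mathsf P\psi\|_{W^{k,q}(D)}\le c\|\A^*\psi\|_{L^q(D)}$.
\item For some nonempty bounded open set $D$ with $C^1$ boundary,
\begin{equation}\label{eq:korn}
\dist_{W^{k,q}(D)}(\psi,\ker\A^*)\le c\|\A^*\psi\|_{L^q(D)} .
\end{equation}
\end{enumerate}
\end{theorem}

In particular, these properties do not depend on $p$. Every operator of constant rank
is the adjoint of another one, so the theorem decides the validity of Korn's inequality
on $C^1$ domains for the whole class.

\begin{corollary}\label{cor:adm}
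Let $\A$ have constant rank, let {\bf H1}--{\bf H5} hold, let $D_0$ have $C^1$
boundary, and let $Z_\ep=\hat Z_\ep$. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every sequence with bounded energy has a subsequence that converges in the
high-contrast sense.
\item {\bf A1} and {\bf A2} hold.
\item $K=\{0\}$, and $\pl$ has no zero in $\CC^d\setminus\{0\}$.
\end{enumerate}
The implication \textup{(i)}$\Rightarrow$\textup{(iii)} holds for every choice of $Z_\ep$.
\end{corollary}

\subsection{Comparison with other works}
Under {\bf A1} and {\bf A2}, the two notions of convergence agree on sequences with
bounded energy (Remark~\ref{rem:compare}). Moreover, $X_n\subset X_{mn}$, so the
infimum over $n$ in the definition of $\fh$ equals the lower limit used in \cite{DKP}.
Thus, for $k=1$ and $\delta_\ep=\ep$, items (1)--(3) of Theorem~\ref{thm:main} give
back the main theorem of \cite{DKP}, with the explicit value
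$\vartheta|\Omega|\QA f_0(0)$ for the soft contribution. When this number is negative,
the formula for the constant in \cite{DKP} needs a small correction, see
Remark~\ref{rem:alpha}.

Item (4) shows that the $\Gamma$-limit with respect to the convergence of \cite{DKP} is
given by the same formula for every operator of constant rank. By
Corollary~\ref{cor:adm}, however, that convergence does not provide compactness in
general. This is the reason for working with cell averages.

Without constant rank the $\Gamma$-limit can be nonlocal, even if {\bf A1} and
{\bf A2} hold (Example~\ref{ex:rank}). In items (c) and (e) of Theorem~\ref{thm:ext},
$C^1$ cannot in general be weakened to Lipschitz (Example~\ref{ex:cone}). When (a)
fails, we do not classify the nonsmooth inclusions that satisfy {\bf E}. Finally, the
separation of the inclusions is used in an essential way, and connected soft phases are
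not treated here.

\section{Preliminaries}\label{sec:prel}

\subsection{The Pl\"ucker polynomial}
The cone $\mathcal R=\{\zeta\in\CC^d:\rank\bA[\zeta]=r\}$ contains
$\R^d\setminus\{0\}$. It is open and dense, because the minors of order $r+1$ vanish on
$\R^d$ and hence identically. We set
\[
V(\zeta)=\im\bA[\zeta]^T\subset\CC^N,\qquad \bW[\zeta]a=\pl(\zeta)\wedge a,
\]
and we let $\W$ be the homogeneous differential operator with symbol $\bW$.

\begin{lemma}\label{lem:plucker}
The exterior product of any $r$ rows of $\bA$ is a polynomial multiple of $\pl$.
For $\zeta\in\mathcal R$ we have $\pl(\zeta)\neq0$, the $\pl_I(\zeta)$ are Pl\"ucker
coordinates of $V(\zeta)$, and $\ker\bW[\zeta]=V(\zeta)$. In particular, $\W\A^*=0$.
\end{lemma}

\begin{proof}
The matrix $\bA$ has rank $r$ over the field of rational functions. Hence any such
product equals $(g/h)\pl$ with coprime polynomials $g$ and $h$. Then $h$ divides every
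$\pl_I$, so it is constant. If $\zeta\in\mathcal R$, some $r$ rows of $\bA[\zeta]$ form
a basis of $V(\zeta)$. Their exterior product is nonzero and is a multiple of
$\pl(\zeta)$, which gives the remaining assertions.
\end{proof}

\subsection{Periodic $\A$-free fields}
We recall the projection of \cite[Lemma~2.14]{FM}, in a form suited to any order. Let
$\Pi$ be the Fourier multiplier on $\Td$ whose symbol is the orthogonal projection onto
$V(\omega)$ for $\omega\in\Z^d\setminus\{0\}$, and $0$ for $\omega=0$. It is
self-adjoint. The field $v-\Pi v$ is $\A$-free on $\Td$ and has the same mean as $v$,
and $\Pi v=0$ if $v$ is $\A$-free on $\Td$.

Since the rank is constant, the Moore--Penrose inverse of $\bA[\omega]^T$ is smooth and
$(-k)$-homogeneous on $\R^d\setminus\{0\}$. By Mikhlin's theorem it defines, up to a
constant factor, an operator $\mathsf H$ such that
\begin{equation}\label{eq:H}
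\Pi=\A^*\mathsf H,\qquad
\mathsf H\colon L^s(Q;\R^N)\to W^{k,s}_\per(Q;\R^M)\ \text{ is bounded for all }s\in(1,\infty).
\end{equation}
From $\int_Q\Pi v\cdot\phi=\int_Qv\cdot\A^*\mathsf H\phi$ we obtain
\begin{equation}\label{eq:proj}
\|\Pi v\|_{L^p(Q)}\le c\sup\Big\{\int_Qv\cdot\A^*\psi\de y:\
\psi\in W^{k,q}_\per(Q;\R^M),\ \|\nabla^k\psi\|_{L^q(Q)}\le1\Big\},
\end{equation}
where $\nabla^k\psi=(\partial^\alpha\psi)_{|\alpha|=k}$. By scaling, \eqref{eq:proj}
holds on every cube with the same constant.

The next lemma uses a potential for $\A$. The existence of potentials and their use for
localization are due to {\sc B.~Rai\c{t}\u{a}} \cite{Raita}; for a construction by
exterior algebra see \cite{ARS}. Note that trigonometric polynomials are dense in
$X_n$, by Fej\'er's theorem.

\begin{lemma}\label{lem:osc}
Let $v\in X_n$ be a trigonometric polynomial, let $O$ be open, and let
$\varphi\in C_c^\infty(O)$. There are $\A$-free fields $v^\ep\in C^\infty_c(O;\R^N)$
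with zero integral such that $v^\ep-\varphi\,v(\cdot/\ep)\to0$ uniformly.
\end{lemma}

\begin{proof}
Let $\B$ have symbol $|\omega|^2\bW[\omega]^T$, and let $\ell\ge2$ be its order. By
Lemma~\ref{lem:plucker}, the image of this symbol is $\ker\bA[\omega]$ for real
$\omega\ne0$. Hence $\A\B=0$. Solving mode by mode and taking real parts, we find a
trigonometric polynomial $g$ with $v=\B g$. The fields
$v^\ep=\B(\ep^\ell\varphi\,g(\cdot/\ep))$ have the required properties.
\end{proof}

\subsection{Effective densities and approximation}

\begin{lemma}\label{lem:dens}
The functions $\fh$ and $\QA f_0$ lie between $-\Lambda$ and $\Lambda(1+|\xi|^p)$, and
they satisfy the estimate in {\bf H4} with a different constant. Moreover,
$\fh(\xi+\kappa)=\fh(\xi)$ for all $\kappa\in K$.
\end{lemma}

\begin{proof}
The bounds follow from {\bf H3} and the choice $v=0$. If $v\in X_n$ is optimal for
$\fh(\xi)$ up to an error of at most $1$, then
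$\fint_{nQ}\chi_1|\xi+v|^p\le c(1+|\xi|^p)$ by {\bf H3}. Using $v$ as a competitor for
$\fh(\xi')$, we get the Lipschitz estimate from {\bf H4} and H\"older's inequality. The
same argument applies to $\QA f_0$. Finally, $v\mapsto v'=v+(\chi_0/\vartheta-1)\kappa$
is a bijection of $X_n$, and $\xi+\kappa+v'=\xi+v$ wherever $\chi_1=1$.
\end{proof}

We shall use three elementary facts. First, $\Me$ is self-adjoint and $\Me\phi\to\phi$
in $L^q(\Omega)$ for all $\phi\in L^q(\Omega)$. Therefore
\begin{equation}\label{eq:M}
v_\ep-\Me v_\ep\wk0\qquad\text{whenever $\{v_\ep\}$ is bounded in }L^p(\Omega).
\end{equation}
Second, a family of functions on a bounded set is $p$-equiintegrable if and only if, for
every $\gamma>0$, it lies within $L^p$-distance $\gamma$ of a bounded subset of
$L^{2p}$. Hence linear operators that are uniformly bounded on $L^p$ and on $L^{2p}$
preserve $p$-equiintegrability. Third, let $u\in L^p(\Omega;\R^N)$ and
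$\gamma\in(0,1)$. There are finitely many disjoint cubes $B_j\Subset\Omega$ and a
function $\bar u=\sum_j\xi_j\chi_{B_j}$ such that
\[
\|u-\bar u\|_{L^p(\Omega)}+\Big|\Omega\setminus\bigcup_jB_j\Big|<\gamma .
\]
We call $\bar u$ a \emph{$\gamma$-approximation} of $u$. If $u$ is $K$-valued, we
choose $\xi_j\in K$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Compactness}
Define the linear map $A\xi=\big((-1)^kA^{(\alpha)}\xi\big)_{|\alpha|=k}$. Then
\[
\xi\cdot\A^*\psi=A\xi\cdot\nabla^k\psi,\qquad \ker A=K,\qquad |P\xi|\le c|A\xi| .
\]
This reduction to a higher-order divergence, together with the use of polynomial test
functions, is borrowed from {\sc J.~Van Schaftingen} \cite{VS}. The following lemma
takes the place of {\bf A2}. Its test functions are not required to satisfy any
boundary condition.

\begin{lemma}\label{lem:flux}
For every $\ep>0$ and $v\in U$ there is a tensor field $G\in L^p(\Omega)$, vanishing
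outside $\hat\Omega_\ep$, such that
\begin{equation}\label{eq:flux}
\int_Cv\cdot\A^*\psi\de x=\int_CG\cdot\nabla^k\psi\de x
\quad\text{for all cells }C\subset\Omega\text{ and all }\psi\in W^{k,q}(C;\R^M),
\end{equation}
and
\begin{equation}\label{eq:fluxbound}
\|G\|_{L^p(\Omega)}\le c\|v\|_{L^p(\Omega_{1,\ep})},\qquad \Me G=A\Me v .
\end{equation}
In particular,
\begin{equation}\label{eq:avg}
\|\Me Pv\|_{L^p(\Omega)}\le c\|v\|_{L^p(\Omega_{1,\ep})} .
\end{equation}
\end{lemma}

\begin{proof}
We work on one cell, which by scaling we take to be $Q$. Fix $\eta\in C_c^\infty(Q)$
equal to $1$ near $\overline{D_0}$. Given $\psi\in W^{k,q}(Q;\R^M)$, Poincar\'e's
inequality provides a polynomial $\pi$ of degree less than $k$ with
$\|\psi-\pi\|_{W^{k,q}(Q)}\le c\|\nabla^k\psi\|_{L^q(Q)}$. Since $\A^*\pi=0$ and
$\eta(\psi-\pi)$ has compact support in $Q$,
\[
\Big|\int_Qv\cdot\A^*\psi\de y\Big|
=\Big|\int_{D_1}v\cdot\A^*\big((1-\eta)(\psi-\pi)\big)\de y\Big|
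\le c\|v\|_{L^p(D_1)}\|\nabla^k\psi\|_{L^q(Q)} .
\]
By the Hahn--Banach theorem, there is $G\in L^p(Q)$ that satisfies \eqref{eq:flux} and
$\|G\|_{L^p(Q)}\le c\|v\|_{L^p(D_1)}$. Every constant tensor is the $k$-th gradient of a
polynomial, so \eqref{eq:flux} gives $\int_QG=A\int_Qv$. It remains to sum over the cells.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By {\bf H3} and \eqref{eq:avg}, every $v\in U$ satisfies
\begin{equation}\label{eq:coercive}
\|v\|^p_{L^p(\Omega_{1,\ep})}+\|\delta_\ep v\|^p_{L^p(\Omega)}+\|\Me Pv\|^p_{L^p(\Omega)}
\le c\big(\F_\ep(v)+\Lambda|\Omega|\big).
\end{equation}
Along a subsequence, therefore, $\Me Pu_\ep\wk u$ and $\delta_\ep u_\ep\wk\vartheta w$
for some $u=Pu$ and $w$ in $L^p(\Omega;\R^N)$. By \eqref{eq:M}, $\vartheta Pw$ is the
weak limit of $\delta_\ep\Me Pu_\ep$, which is zero. Thus $w$ is $K$-valued.

Let $G_\ep$ be associated with $u_\ep$ by Lemma~\ref{lem:flux}. From
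\eqref{eq:fluxbound} and \eqref{eq:M} we get $G_\ep\wk Au$. If
$\psi\in C^\infty_c(\Omega;\R^M)$ and $\ep$ is small, summing \eqref{eq:flux} over the
cells gives
\[
0=\int_\Omega u_\ep\cdot\A^*\psi\de x=\int_\Omega G_\ep\cdot\nabla^k\psi\de x
\to\int_\Omega u\cdot\A^*\psi\de x .
\]
Hence $u\in U$.
\end{proof}

\begin{remark}[The two convergences]\label{rem:compare}
Let $u_\ep,\tilde u_\ep\in U$ coincide in $\Omega_{1,\ep}$. By \eqref{eq:avg},
$\Me Pu_\ep=\Me P\tilde u_\ep$. In view of \eqref{eq:M}, a sequence in $U$ that
converges to $u$ in the high-contrast sense converges in average to $(u,0)$.

Next, {\bf A1} is equivalent to $K=\{0\}$ (cf.\ \cite{VS}). Indeed, if $K=\{0\}$, then
{\bf A1} follows from \eqref{eq:avg}, while for $\kappa\in K\setminus\{0\}$ the field
$\chi_0\kappa$ violates it.

Finally, assume {\bf A1} and {\bf A2}, and let $\{u_\ep\}$ have bounded energy and
converge in average to $(u,0)$. Then $\{\mathsf E_\ep u_\ep\}$ is bounded and has the
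same cell averages, so it converges weakly to $u$. Thus $\{u_\ep\}$ converges to $u$ in
the high-contrast sense.
\end{remark}

\subsection{Localization}
The next proposition yields the lower bounds for both phases. In its first part, no
bound is assumed on $v_\ep$ in the inclusions.

\begin{proposition}\label{prop:local}
Let $B\Subset\Omega$ be a cube, let $\xi\in\R^N$, and let $v_\ep\in U$.
\begin{enumerate}
\item If $\|v_\ep\|_{L^p(\Omega_{1,\ep})}$ is bounded and $\Me Pv_\ep\wk0$, then
\[
\liminf_{\ep\to0}\int_{B\cap\Omega_{1,\ep}}f_1\Big(\frac x\ep,\xi+v_\ep\Big)\de x\ge|B|\fh(\xi).
\]
\item If $v_\ep\wk0$, then
\[
\liminf_{\ep\to0}\int_Bf_{0,\ep}(\xi+v_\ep)\de x\ge|B|\liminf_{\ep\to0}\QA f_{0,\ep}(\xi).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The hypothesis of (2) implies those of (1). Put $\sigma_\ep=\chi_{1,\ep}$ and
$g_\ep(x,\cdot)=f_1(x/\ep,\cdot)$ in case (1), and $\sigma_\ep=1$ and
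$g_\ep(x,\cdot)=f_{0,\ep}$ in case (2). Let $B_\ep\subset B$ be a largest cube that is,
up to a null set, a union of cells. Every compact subset of $B$ lies in $B_\ep$ for
small $\ep$.

\smallskip\noindent{\sc Step 1: periodic competitors.}
Fix $\varphi\in C_c^\infty(B;[0,1])$ and set $\varphi_\ep=\Me\varphi$. Then
$\varphi_\ep\to\varphi$ in $L^\infty$. We claim that
\begin{equation}\label{eq:claim}
\|\Pi(\varphi_\ep v_\ep)\|_{L^p(B_\ep)}\to0,
\end{equation}
where $\Pi$ now acts on $B_\ep$-periodic fields.

Let $G_\ep$ be associated with $v_\ep$ by Lemma~\ref{lem:flux}. By
\eqref{eq:fluxbound} and \eqref{eq:M}, $G_\ep\wk0$. Let $\psi$ be $B_\ep$-periodic with
$\|\nabla^k\psi\|_{L^q(B_\ep)}\le1$. After subtracting its mean, we have
$\|\psi\|_{W^{k,q}(B_\ep)}\le c$. By \eqref{eq:flux},
\[
\int_{B_\ep}G_\ep\cdot\nabla^k(\varphi\psi)\de x=\int_{B_\ep}v_\ep\cdot\A^*(\varphi\psi)\de x=0 .
\]
Since $\varphi_\ep$ is constant on each cell, \eqref{eq:flux} also gives
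\begin{align*}
\int_{B_\ep}\varphi_\ep v_\ep\cdot\A^*\psi\de x
&=\int_{B_\ep}\varphi_\ep G_\ep\cdot\nabla^k\psi\de x\\
&=\int_{B_\ep}(\varphi_\ep-\varphi)G_\ep\cdot\nabla^k\psi\de x
+\int_{B_\ep}G_\ep\cdot\big(\varphi\nabla^k\psi-\nabla^k(\varphi\psi)\big)\de x .
\end{align*}
The first term on the last line tends to zero uniformly in $\psi$. The commutator in the
second term contains only derivatives of $\psi$ of order less than $k$. It therefore
stays in a fixed bounded subset of $W^{1,q}_0(B)$, which is precompact in $L^q(B)$. As
$G_\ep\wk0$, the second term also tends to zero uniformly in $\psi$. Now
\eqref{eq:claim} follows from \eqref{eq:proj}.

The mean of $\varphi_\ep v_\ep$ over $B_\ep$ is
$m_\ep=|B_\ep|^{-1}\int_B\varphi\,\Me v_\ep\de x$. Put $m'_\ep=Pm_\ep$ in case (1) and
$m'_\ep=m_\ep$ in case (2), so that $m_\ep'\to0$. The field
\[
\tilde v_\ep=\varphi_\ep v_\ep-\Pi(\varphi_\ep v_\ep)-m'_\ep
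\]
has an $\A$-free $B_\ep$-periodic extension. Its mean belongs to $K$ in case (1), and is
zero in case (2). After rescaling, and by Lemma~\ref{lem:dens}, we see that
\begin{equation}\label{eq:competitor}
\fint_{B_\ep}\sigma_\ep\, g_\ep(x,\xi+\tilde v_\ep)\de x\ge
\begin{cases}\fh(\xi)&\text{in case (1)},\\ \QA f_{0,\ep}(\xi)&\text{in case (2)}.\end{cases}
\end{equation}
Since $\{\sigma_\ep v_\ep\}$ is bounded in $L^p$, {\bf H4} and \eqref{eq:claim} allow us
to replace $\tilde v_\ep$ by $\varphi_\ep v_\ep$ in \eqref{eq:competitor}, with an error
that tends to zero.

\smallskip\noindent{\sc Step 2: choice of the cut-off.}
Pass to a subsequence along which the lower limit on the left-hand side of the statement
is a limit, and $\sigma_\ep|v_\ep|^p\de x$ converges weakly$^*$ to a finite Radon measure
$\mu$ on $B$. Given $\gamma>0$, choose a compact set $B'\subset B$ with
$\mu(B\setminus B')+|B\setminus B'|<\gamma$, and take $\varphi=1$ near $B'$. There is a
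compact set $S\subset B\setminus B'$ such that, for small $\ep$, $\varphi_\ep=1$ on $B'$
and $\varphi_\ep\in\{0,1\}$ outside $S$. By {\bf H3},
\begin{multline*}
\int_{B_\ep}\sigma_\ep\, g_\ep(x,\xi+\varphi_\ep v_\ep)\de x
\le\int_B\sigma_\ep\, g_\ep(x,\xi+v_\ep)\de x\\
+c(1+|\xi|^p)|B\setminus B'|+c\int_S\sigma_\ep|v_\ep|^p\de x .
\end{multline*}
The upper limit of the last integral is at most $\mu(S)<\gamma$. We combine this with
Step~1 and let $\gamma\to0$.
\end{proof}

\subsection{$\Gamma$-convergence}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)--(4)]
For (2) we may assume that the energies are bounded. By \eqref{eq:coercive}, the fields
$v_\ep=\delta_\ep u_\ep$ satisfy $\|v_\ep\|_{L^p(\Omega_{1,\ep})}\to0$. It suffices to
add the inequalities in Propositions~\ref{prop:soft}(1) and~\ref{prop:stiff}(1).

Now fix $(u,w)$ and $\gamma\in(0,1)$. Take $v_\ep$ and $\tilde u_\ep$ from
Propositions~\ref{prop:soft}(2) and~\ref{prop:stiff}(2), and set
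\[
u^\gamma_\ep=\tilde u_\ep+\delta_\ep^{-1}v_\ep\in U .
\]
By \eqref{eq:avg}, $\Me Pv_\ep=0$. Hence $\{u_\ep^\gamma\}$ converges in average to
$(u,w)$. If $w=0$, it also converges to $u$ in the high-contrast sense. We have
$u^\gamma_\ep=\tilde u_\ep$ in $\Omega_{1,\ep}$, and
$\delta_\ep u^\gamma_\ep-v_\ep\to0$ in $L^p(\Omega)$. Thus, by {\bf H4},
\[
\limsup_{\ep\to0}\F_\ep(u^\gamma_\ep)\le\F(u,w)+2\gamma .
\]
Together with (2) and Remark~\ref{rem:compare}, this proves (4).

By \eqref{eq:coercive}, there is a ball in $L^p\times L^p$, independent of $\gamma$, that
contains $(\Me Pu^\gamma_\ep,\delta_\ep u_\ep^\gamma)$ for all $\ep$ below a threshold
depending on $\gamma$. The weak topology is metrizable on this ball. A diagonal choice
$\gamma=\gamma(\ep)\to0$, combined with (2), proves (3).
\end{proof}

\section{Asymptotics for the soft component}\label{sec:soft}

We need two properties of the envelope. The proof of the first follows the decomposition
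argument of \cite[Lemma~2.15]{FM}, and the second is essentially contained in \cite{Raita}.

\begin{lemma}\label{lem:env}
Let $\xi\in\R^N$.
\begin{enumerate}
\item $\liminf_\ep\QA f_{0,\ep}(\xi)\ge\QA f_0(\xi)$.
\item For every bounded open set $O$ and every $\gamma>0$ there is an $\A$-free
$\phi\in C^\infty_c(O;\R^N)$ with zero integral such that
$\int_Of_0(\xi+\phi)\de y\le|O|\,\QA f_0(\xi)+\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $\ep_j\to0$ and $v_j\in X_1$ such that $\int_Qf_{0,\ep_j}(\xi+v_j)$ tends to
the lower limit. By {\bf H3}, $\{v_j\}$ is bounded in $L^p(Q)$. After passing to a
subsequence, there is a $p$-equiintegrable sequence $\{t_j\}$ with
$|\{t_j\ne v_j\}|\to0$, see \cite[Lemma~8.13]{FL}. The fields
\[
v'_j=t_j-\Pi t_j-\int_Qt_j\de y\in X_1
\]
are $p$-equiintegrable by \eqref{eq:H}. For $s\in(1,p)$ we have $v_j-t_j\to0$ in
$L^s(Q)$, and hence $v_j-v_j'\to0$ in $L^s(Q)$. Choose $\gamma_j\to0$ with
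$|\{|v_j-v'_j|>\gamma_j\}|\to0$. For $R>0$ let
$E_j=\{y\in Q:|v'_j|\le R,\ |v_j-v'_j|\le\gamma_j\}$. By {\bf H3}--{\bf H5},
\begin{align*}
\int_Qf_{0,\ep_j}(\xi+v_j)\de y
&\ge\int_{E_j}f_0(\xi+v'_j)\de y-\Lambda|Q\setminus E_j|-o(1)\\
&\ge\QA f_0(\xi)-c\int_{Q\setminus E_j}\big(1+|\xi+v'_j|^p\big)\de y-o(1).
\end{align*}
By equiintegrability, the last integral vanishes as $j\to\infty$ and then $R\to\infty$.

(2) Take a trigonometric polynomial $v\in X_1$ that is almost optimal for
$\QA f_0(\xi)$. Take $\varphi\in C^\infty_c(O;[0,1])$ equal to $1$ outside a subset of $O$
of small measure. By the Riemann--Lebesgue lemma, the field $\phi=v^\ep$ of
Lemma~\ref{lem:osc} satisfies the inequality for small $\ep$.
\end{proof}

For the lower bound we fill the matrix with optimal oscillations for $f_0$, apply
Proposition~\ref{prop:local}(2) on a whole cube, and subtract the energy that we added.

\begin{proof}[Proof of Proposition~\ref{prop:soft}]
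Let $\bar w=\sum_j\kappa_j\chi_{B_j}$ be a $\gamma$-approximation of $w$. In this proof,
constants are independent of $\gamma$.

(1) Fix $j$. By Lemma~\ref{lem:env}(2), there is an $\A$-free
$\phi\in C_c^\infty(D_1;\R^N)$ with zero integral and
\[
\int_{D_1}f_0(\kappa_j+\phi)\de y\le(1-\vartheta)\QA f_0(\kappa_j)+\gamma .
\]
Extend $\phi$ periodically and set $v'_\ep=v_\ep-\chi_{0,\ep}w+\phi(\cdot/\ep)$. Then
$v'_\ep\in U$, because $\chi_{0,\ep}w$ is $K$-valued, and $v'_\ep\wk0$.
Proposition~\ref{prop:local}(2) and Lemma~\ref{lem:env}(1) give
\[
\liminf_{\ep\to0}\int_{B_j}f_{0,\ep}(\kappa_j+v'_\ep)\de x\ge|B_j|\,\QA f_0(\kappa_j).
\]
Since $\|v_\ep\|_{L^p(\Omega_{1,\ep})}\to0$, the part of this integral over
$B_j\cap\Omega_{1,\ep}$ converges to $|B_j|\int_{D_1}f_0(\kappa_j+\phi)$. Consequently,
\[
\liminf_{\ep\to0}\int_{B_j\cap\Omega_{0,\ep}}f_{0,\ep}(v_\ep+\bar w-w)\de x
\ge|B_j|\big(\vartheta\,\QA f_0(\kappa_j)-\gamma\big).
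\]
We sum over $j$, using {\bf H3} outside the cubes. By {\bf H4} and
Lemma~\ref{lem:dens}, we find $\liminf_\ep\F_{0,\ep}(v_\ep)\ge\F_0(w)-c\gamma$. Now let
$\gamma\to0$.

(2) For each $j$, choose an $\A$-free $\phi_j\in C^\infty_c(D_0;\R^N)$ with zero integral
and $\int_{D_0}f_0(\kappa_j+\phi_j)\le\vartheta\,\QA f_0(\kappa_j)+\gamma$, and extend it
periodically. Let $\Phi_\ep=\phi_j(\cdot/\ep)$ on the cells contained in $B_j$, and
$\Phi_\ep=0$ elsewhere. The field $v_\ep=\chi_{0,\ep}w+\Phi_\ep$ belongs to $U$, vanishes
in $\Omega_{1,\ep}$, and converges weakly to $\vartheta w$. By {\bf H3}, {\bf H5} and
Lemma~\ref{lem:dens},
\[
\limsup_{\ep\to0}\F_{0,\ep}(\bar w+\Phi_\ep)
\le\sum_j|B_j|\int_{D_0}f_0(\kappa_j+\phi_j)\de y+\Lambda\gamma\le\F_0(w)+c\gamma .
\]
In particular, $\limsup_\ep\|\bar w+\Phi_\ep\|_{L^p(\Omega_{0,\ep})}\le c$. By {\bf H4},
replacing $\bar w$ by $w$ changes the upper limit by at most $c\gamma$. As $\gamma$ is
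arbitrary, (2) follows.
\end{proof}

\begin{remark}[The constant in \cite{DKP}]\label{rem:alpha}
Let $K=\{0\}$, and let $v$ be $\A$-free on $\Td$ and vanish in $D_1$. Then $v\in X_1$.
Adding to $v$ the field given by Lemma~\ref{lem:env}(2) for $O=D_1$ and $\xi=0$, we find
$\int_{D_0}f_0(v)\ge\vartheta\,\QA f_0(0)$. The same lemma with $O=D_0$ shows that this
bound is the infimum over all such $v$.

The soft contribution $\alpha_0$ in \cite{DKP} is obtained by minimizing
$\int_{\Omega'}\int_{D_0}f_0(v(x,y))\de y\de x$ over families $v(x,\cdot)$ of such fields,
and then taking the supremum over $\Omega'\Subset\Omega$. Hence
$\alpha_0=\vartheta|\Omega|\max\{\QA f_0(0),0\}$. This equals $\F_0(0)$ when
$\QA f_0(0)\ge0$, for instance for nonnegative densities. In the remaining case, which
occurs for $f_0(\xi)=|\xi|^p-1$, the supremum has to be replaced by the limit as
$\Omega'\uparrow\Omega$.
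\end{remark}

\section{Asymptotics for the stiff component}\label{sec:stiff}

In \cite{DKP} the matrix is treated by applying the homogenization theorem of \cite{FK}
to the extended fields. Our sequences need not have bounded extensions, so we use
Proposition~\ref{prop:local} instead.

\begin{proof}[Proof of Proposition~\ref{prop:stiff}]
Let $\bar u=\sum_j\xi_j\chi_{B_j}$ be a $\gamma$-approximation of $u$. Again, constants
are independent of $\gamma$.

(1) We may assume that $\F_{1,\ep}(u_\ep)$ converges to a finite limit. Then
$\|u_\ep\|_{L^p(\Omega_{1,\ep})}$ is bounded, and Proposition~\ref{prop:local}(1) applies
to $v_\ep=u_\ep-u\in U$ on each $B_j$. Using {\bf H3} outside the cubes and
Lemma~\ref{lem:dens}, we get
\[
\liminf_{\ep\to0}\F_{1,\ep}(u_\ep+\bar u-u)\ge\sum_j|B_j|\fh(\xi_j)-\Lambda\gamma\ge\F_1(u)-c\gamma .
\]
By {\bf H4}, $|\F_{1,\ep}(u_\ep+\bar u-u)-\F_{1,\ep}(u_\ep)|\le c\gamma$. Now let
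$\gamma\to0$.

(2) For each $j$, choose $n_j$ and a trigonometric polynomial $v_j\in X_{n_j}$ with
\[
\fint_{n_jQ}\chi_1(y)f_1(y,\xi_j+v_j)\de y\le\fh(\xi_j)+\gamma .
\]
Then choose $\varphi_j\in C_c^\infty(B_j;[0,1])$ such that
\[
\big(1+|\xi_j|^p+\|v_j\|^p_{L^\infty}\big)\,\big|B_j\cap\{\varphi_j\ne1\}\big|\le\gamma|B_j| .
\]
Let $\Phi_\ep=\sum_jv_j^\ep$, with $v^\ep_j$ given by Lemma~\ref{lem:osc}. Then
$\tilde u_\ep=u+\Phi_\ep$ belongs to $U$ and converges weakly to $u$. By the
Riemann--Lebesgue lemma, {\bf H3} and {\bf H4},
\[
\limsup_{\ep\to0}\F_{1,\ep}(\bar u+\Phi_\ep)\le\sum_j|B_j|\fh(\xi_j)+c\gamma\le\F_1(u)+c\gamma .
\]
It follows that $\limsup_\ep\|\bar u+\Phi_\ep\|_{L^p(\Omega_{1,\ep})}\le c$. Hence
{\bf H4} gives $\limsup_\ep\F_{1,\ep}(\tilde u_\ep)\le\F_1(u)+c\gamma$, and $\gamma$ is
arbitrary.
\end{proof}

\section{Differential constraints that admit extensions}\label{sec:adm}

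We now prove Theorem~\ref{thm:ext}. For an open set $D\Subset Q$, consider
\[
T=T_D\colon W^{k,q}_\per(Q;\R^M)\to L^q(D;\R^N),\qquad T\psi=(\A^*\psi)|_D .
\]
Functions on $D$ are extended by zero. For $g\in L^p(D;\R^N)$, the equation $T^*g=0$
means that $g$ is $\A$-free on $\Td$. Since $D\Subset Q$, this is the same as being
$\A$-free in $Q$.

\subsection{Extensions and closed range}

\begin{lemma}\label{lem:dual}
The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $T=T_{D_0}$ has closed range;
\item {\bf E} holds;
\item the assertion of {\bf E} holds for the fields $u$ that are $\A$-free on $\Td$.
\end{enumerate}
If $D_0$ has Lipschitz boundary, they are also equivalent to \eqref{eq:korn} with $D=D_0$.
\end{lemma}

\begin{proof}
By the closed range theorem, (i) holds if and only if
\begin{equation}\label{eq:cr}
\text{for every }g\in L^p(D_0)\text{ there is }g'\in L^p(D_0)\text{ with }
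T^*g'=T^*g,\quad\|g'\|_{L^p(D_0)}\le c\|T^*g\| .
\end{equation}
Fix $\eta\in C_c^\infty(Q)$ equal to $1$ near $\overline{D_0}$. For $u\in L^p(Q;\R^N)$,
define a functional on $W^{k,q}_\per$ by
\begin{equation}\label{eq:N}
\langle\mathsf Nu,\psi\rangle=-\int_{D_1}u\cdot\A^*(\eta\psi)\de y .
\end{equation}
Then $\|\mathsf Nu\|\le c\|u\|_{L^p(D_1)}$. If $u$ is $\A$-free in $Q$, then
$\mathsf Nu=T^*(\chi_0u)$. Assuming (i), we apply \eqref{eq:cr} to $g=\chi_0u$. The field
$\tilde u=u+g'-g=\chi_1u+g'$ proves (ii).

Clearly (ii) implies (iii). Assume (iii), and let $g\in L^p(D_0)$. By \eqref{eq:H} and
duality, $\|\Pi g\|_{L^p(Q)}\le c\|T^*g\|$. The field $u=g-\Pi g$ is $\A$-free on $\Td$
and equals $-\Pi g$ in $D_1$. Its extension therefore satisfies
$\|\tilde u\|_{L^p(Q)}\le c\|T^*g\|$. Set $g'=\tilde u+\Pi g$. Then $g'$ vanishes in
$D_1$, and $g'-g=\tilde u-u$ is $\A$-free in $Q$. This proves \eqref{eq:cr}.

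If $D_0$ is Lipschitz, every element of $W^{k,q}(D_0)$ is the restriction of an element
of $W^{k,q}_\per$. Thus $\A^*\colon W^{k,q}(D_0)\to L^q(D_0)$ has the same range as $T$.
By the open mapping theorem, this range is closed if and only if \eqref{eq:korn} holds.
\end{proof}

\subsection{Sufficiency of the algebraic condition}
We combine the Nullstellensatz with kernels supported in cones, as Smith \cite{Smith} did
for operators with finite-dimensional kernel. The difference is that we represent
$\A^*\psi$ rather than $\psi$. The patching of local inverses up to a compact error is
modeled on the treatment of the de Rham complex in \cite{CM}.

\begin{lemma}\label{lem:alg}
Assume \textup{(a)}. There are $n\ge1$ and real $N\times N$ polynomial matrices
$\bP_\alpha$, $|\alpha|=n$, homogeneous of degree $n$, such that for all
$\omega\in\R^d\setminus\{0\}$
\[
\im\bP_\alpha[\omega]\subset V(\omega)\qquad\text{and}\qquad
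\bP_\alpha[\omega]a=\omega^\alpha a\quad\text{for }a\in V(\omega).
\]
\end{lemma}

\begin{proof}
Let $\pl_I\not\equiv0$. Where $\pl_I(\omega)\ne0$, the space $V(\omega)$ is complementary
to the span of $\{e_j:j\notin I\}$. By Cramer's rule, each entry of the projection onto
$V(\omega)$ along this span is zero or of the form $\pm\pl_{I'}(\omega)/\pl_I(\omega)$.
Multiplying the projection by $\pl_I$, we obtain a polynomial matrix $\bP_I$, homogeneous
of the same degree as $\pl$. Its image lies in $V(\omega)$, and it acts on $V(\omega)$ as
multiplication by $\pl_I(\omega)$. By continuity, both properties hold for all real
$\omega\ne0$.

By (a) and Hilbert's Nullstellensatz, for large $n$ every monomial of degree $n$ can be
written as $\zeta^\alpha=\sum_Ih_{\alpha,I}(\zeta)\pl_I(\zeta)$. We may take the
$h_{\alpha,I}$ real and homogeneous of degree $n-\deg\pl$. Set
$\bP_\alpha=\sum_Ih_{\alpha,I}\bP_I$.
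\end{proof}

\begin{proposition}\label{prop:suff}
Assume \textup{(a)}, and let $D\Subset Q$ have Lipschitz boundary. There are a linear
operator $\mathsf S$, bounded from $L^s(D)$ to $W^{k,s}_\per$ for all $s\in(1,\infty)$,
and a compact operator $\mathsf C$ on $L^q(D)$, such that
\begin{equation}\label{eq:param}
T\mathsf ST=T+\mathsf CT .
\end{equation}
The range of $T$ is closed, and $T$ has a bounded linear right inverse on it.
\end{proposition}

\begin{proof}
Since $D$ is Lipschitz, there are finitely many open sets $O_i\Subset Q$ covering
$\overline D$, and closed truncated circular cones $\Gamma_i$ with vertex $0$ and
nonempty interior, such that
\begin{equation}\label{eq:cone}
x-\Gamma_i\subset D\qquad\text{for all }x\in O_i\cap D .
\end{equation}
Choose $\varphi_i\in C^\infty_c(O_i)$ with $\sum_i\varphi_i=1$ on $\overline D$.

Let $\sigma_i$ be a smooth function on the unit sphere with integral $1$, supported in
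the set of directions of $\Gamma_i$. Let $n$ be as in Lemma~\ref{lem:alg}, and set
\[
J^0_{\alpha,i}(x)=\frac n{\alpha!}\,\frac{x^\alpha}{|x|^d}\,\sigma_i\Big(\frac x{|x|}\Big),
\qquad|\alpha|=n .
\]
For a test function $\phi$, polar coordinates and Taylor's formula give
\[
\Big\langle\sum_\alpha\partial^\alpha J^0_{\alpha,i},\phi\Big\rangle
=\frac{(-1)^n}{(n-1)!}\int_{\mathbb S^{d-1}}\sigma_i(e)\int_0^\infty
t^{n-1}\frac{\mathrm d^n}{\mathrm dt^n}\phi(te)\de t\de e=\phi(0).
\]
Multiplying by a smooth cut-off equal to $1$ near $0$, we obtain kernels $J_{\alpha,i}$
supported in $\Gamma_i$ such that
\[
\sum_\alpha\partial^\alpha(J_{\alpha,i}*f)=f+s_i*f,
\]
where $s_i\in C_c^\infty(\R^d)$ is also supported in $\Gamma_i$. The kernels
$J_{\alpha,i}$ are smooth away from $0$ and homogeneous of degree $n-d$ near $0$. By the
Calder\'on--Zygmund theorem, convolution with them maps $L^s(\R^d)$ boundedly into
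$W^{n,s}(\R^d)$ for all $s\in(1,\infty)$; cf.\ \cite{Calderon}.

For $f\in L^s(D;\R^N)$, define
\[
\mathsf Rf=\sum_{i,\alpha}\bP_\alpha[\partial]\big(\varphi_i\,(J_{\alpha,i}*f)\big).
\]
This field belongs to $L^s$, has compact support in $Q$, and has zero mean. By
Lemma~\ref{lem:alg}, its Fourier coefficient at $\omega\in\Z^d\setminus\{0\}$ lies in
$V(\omega)$. Therefore $\mathsf Rf=\Pi\mathsf Rf=\A^*\mathsf Sf$, where
$\mathsf S=\mathsf H\mathsf R$.

Let now $f=T\psi$ with $\psi$ smooth and periodic. By \eqref{eq:cone}, on the open set
$O_i\cap D$ we have $J_{\alpha,i}*f=J_{\alpha,i}*\A^*\psi$ and $s_i*f=s_i*\A^*\psi$. By
Lemma~\ref{lem:alg}, $\bP_\alpha[\partial]\A^*=\partial^\alpha\A^*$. Hence
\[
\sum_\alpha\bP_\alpha[\partial](J_{\alpha,i}*f)=f+s_i*f\qquad\text{in }O_i\cap D .
\]
It follows that $T\mathsf Sf=f+\mathsf Cf$, where
\[
\mathsf Cf=\Big(\sum_i\varphi_i\,(s_i*f)
+\sum_{i,\alpha}\big[\bP_\alpha[\partial],\varphi_i\big](J_{\alpha,i}*f)\Big)\Big|_D .
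\]
The commutators have order at most $n-1$. Thus this formula defines a bounded operator
from all of $L^q(D)$ into $W^{1,q}(D)$, and $\mathsf C$ is compact on $L^q(D)$. Identity
\eqref{eq:param} follows by density.

Let $Y$ be the closure of $\im T$. By \eqref{eq:param}, $T\mathsf S=\mathrm{Id}+\mathsf C$
on $Y$. Consequently $\mathsf C$ maps $Y$ into $Y$, and
\[
Y_0:=(\mathrm{Id}+\mathsf C)Y\subset\im T\subset Y .
\]
The operator $\mathrm{Id}+\mathsf C$ is Fredholm on $Y$, so $Y_0$ is closed and has finite
codimension in $Y$. Every intermediate subspace is then closed, whence $\im T=Y$.
Composing $\mathsf S$ with a bounded right inverse of
$\mathrm{Id}+\mathsf C\colon Y\to Y_0$, we obtain a right inverse of $T$ on $Y_0$. It
extends to $Y$ by choosing preimages for a basis of a complement of $Y_0$.
\end{proof}

\subsection{Necessity of the algebraic condition}
If the range is closed, decaying exponentials on a half-space can be extended with
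uniform bounds. We show that this forces $V(\zeta)$ to have a limit at every nonzero
complex frequency, which is impossible at a zero of $\pl$.

\begin{proposition}\label{prop:nec}
Let $D\Subset Q$ be a nonempty open set with $C^1$ boundary. If $T_D$ has closed range,
then \textup{(a)} holds.
\end{proposition}

\begin{proof}
We work with complex-valued fields, which only affects the constants. By the open mapping
theorem, for each $\psi\in W^{k,q}_\per$ there is $\psi'$ with $T\psi'=T\psi$ and
$\|\psi'\|_{W^{k,q}}\le c\|T\psi\|_{L^q(D)}$. The field $F=\A^*\psi'$ satisfies
\begin{equation}\label{eq:F}
\W F=0\ \text{ in }Q,\qquad F=\A^*\psi\ \text{ in }D,\qquad
\|F\|_{L^q(Q)}\le c_0\|\A^*\psi\|_{L^q(D)} .
\end{equation}

\smallskip\noindent{\sc Step 1: half-spaces.}
Let $\nu$ be a unit vector and $H_\nu=\{x\cdot\nu>0\}$. Let $x_0$ minimize $x\cdot\nu$ on
$\overline D$. Then $\nu$ is the inner normal at $x_0$, and the characteristic functions
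of $(D-x_0)/\rho$ converge a.e.\ to that of $H_\nu$ as $\rho\to0$.

Given $\psi\in C^\infty_c(\R^d;\CC^M)$, apply \eqref{eq:F} to
$\rho^k\psi((\cdot-x_0)/\rho)$ for small $\rho$. Rescale the resulting field to
$(Q-x_0)/\rho$, extend it by zero, and take a weak limit in $L^q(\R^d)$ as $\rho\to0$.
Since $\W$ is homogeneous, we obtain $F$ with
\begin{equation}\label{eq:half}
\W F=0\ \text{ in }\R^d,\qquad F=\A^*\psi\ \text{ in }H_\nu,\qquad
\|F\|_{L^q(\R^d)}\le c_0\|\A^*\psi\|_{L^q(H_\nu)} .
\end{equation}
By density and weak compactness, such an $F$ exists for every $\psi\in W^{k,q}(\R^d)$.
The constant does not depend on $\nu$.

\smallskip\noindent{\sc Step 2: reduction to one variable.}
Write $D_t=-\ii\,\mathrm d/\mathrm dt$. Let $\zeta=\omega+\ii\nu$ with $\omega,\nu\in\R^d$
and $|\nu|=1$, and let $a\in V(\zeta)$. We claim that there is $h\in L^q(\R;\CC^N)$ with
\begin{equation}\label{eq:ode}
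\bW[\omega+\nu D_t]h=0\ \text{ in }\R,\qquad h(t)=e^{-t}a\ \text{ for }t>0,\qquad
\|h\|_{L^q(\R)}\le c|a|,
\end{equation}
where $c$ is independent of $\zeta$ and $a$.

Decompose $x=x'+t\nu$ with $x'\perp\nu$. Fix a real radial function
$\phi\in C_c^\infty(\R^{d-1})$ with $\int\phi^2=1$. Fix also a smooth function $\beta$ on
$\R$ that equals $1$ on $[0,\infty)$ and $0$ on $(-\infty,-1]$. Choose $b\in\CC^M$ with
$(-\ii)^k\bA[\zeta]^Tb=a$, and set
\[
\psi_R(x)=\phi(x'/R)\,\beta(t)\,e^{\ii\zeta\cdot x}\,b\in W^{k,q}(\R^d).
\]
Since $|e^{\ii\zeta\cdot x}|=e^{-t}$, as $R\to\infty$ we have
\begin{equation}\label{eq:err}
R^{-(d-1)/q}\,\big\|\A^*\psi_R-\phi(x'/R)e^{\ii\zeta\cdot x}a\big\|_{L^q(H_\nu)}\to0 .
\end{equation}
Let $F_R$ correspond to $\psi_R$ in \eqref{eq:half}, let
$\tilde F_R=e^{-\ii\omega\cdot x}F_R$, and define
\[
h_R(t)=R^{-(d-1)}\int_{\nu^\perp}\tilde F_R(x'+t\nu)\,\phi(x'/R)\de x' .
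\]
H\"older's inequality gives
$\|h_R\|_{L^q(\R)}\le cR^{-(d-1)/q}\|F_R\|_{L^q(\R^d)}$. By \eqref{eq:half} and
\eqref{eq:err}, $\limsup_R\|h_R\|_{L^q(\R)}\le c|a|$, and $h_R\to e^{-t}a$ in
$L^q(0,\infty)$.

We have $\bW[\omega-\ii\nabla]\tilde F_R=0$. Test this equation with
$R^{-(d-1)}\phi(x'/R)$ times a test function of $t$. By H\"older's inequality again, all
terms that contain a derivative in $x'$ are $O(1/R)$. Thus
$\bW[\omega+\nu D_t]h_R\to0$ in the sense of distributions, and any weak limit point of
$h_R$ satisfies \eqref{eq:ode}.

\smallskip\noindent{\sc Step 3: the spaces $V(\zeta)$ converge.}
Suppose that $\pl(\zeta_0)=0$ for some $\zeta_0=\omega_0+\ii\nu_0\ne0$. The polynomial
$\pl$ is homogeneous and has no zero in $\R^d\setminus\{0\}$, so $\omega_0$ and $\nu_0$
are linearly independent. We normalize $|\nu_0|=1$.

By Lemma~\ref{lem:plucker}, the matrix $\bW[\omega_0+\tau\nu_0]$ has rank $N-r$ for every
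real $\tau$. Write its Smith normal form over $\CC[\tau]$ as
\[
\bW[\omega_0+\tau\nu_0]=S_1(\tau)\Sigma(\tau)S_2(\tau),
\]
where $S_1$ and $S_2$ are polynomial matrices with polynomial inverses. The diagonal
matrix $\Sigma$ has exactly $N-r$ nonzero entries $\pi_1,\dots,\pi_{N-r}$, and none of
them has a real root. The space
\[
V_0=\{a\in\CC^N:(S_2(\ii)a)_l=0\text{ for }l=1,\dots,N-r\}
\]
has dimension $r$.

Let $\zeta_j\in\mathcal R$ tend to $\zeta_0$, and let $a_j\in V(\zeta_j)$ tend to some
$a$. Apply Step~2 to $\zeta_j/|\operatorname{Im}\zeta_j|$ and $a_j$, and take a weak
limit. We obtain $h\in L^q(\R)$ with $\bW[\omega_0+\nu_0D_t]h=0$ and $h=e^{-t}a$ for
$t>0$. For $l\le N-r$, the tempered distribution $g_l=(S_2(D_t)h)_l$ solves
$\pi_l(D_t)g_l=0$. Since $\pi_l$ has no real root, $g_l=0$. Evaluating for $t>0$, we find
$a\in V_0$.

Thus every limit point of $V(\zeta_j)$ in the Grassmannian of $r$-planes is contained in
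$V_0$, and hence equals $V_0$. By compactness, $V(\zeta)\to V_0$ as $\zeta\to\zeta_0$
within $\mathcal R$.

\smallskip\noindent{\sc Step 4: conclusion.}
Choose $I_0$ such that the corresponding Pl\"ucker coordinate of $V_0$ is nonzero. By
Step~3, there is a neighborhood $O$ of $\zeta_0$ such that
\[
|\pl(\zeta)|\le c\,|\pl_{I_0}(\zeta)|
\]
for $\zeta\in O\cap\mathcal R$. By density, this holds for all $\zeta\in O$. In particular
$\pl_{I_0}\not\equiv0$. As $\pl_{I_0}(\zeta_0)=0$, some irreducible complex factor $\pi$
of $\pl_{I_0}$ vanishes at $\zeta_0$. Every $\pl_I$ vanishes on $O\cap\{\pi=0\}$. This is
a nonempty open subset of an irreducible hypersurface, so it is Zariski dense in that
hypersurface. Hence $\pi$ divides every $\pl_I$. This is a contradiction, because real
polynomials that are coprime over $\R$ are coprime over $\CC$.
\end{proof}

\subsection{Conclusion of the proofs and examples}

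\begin{proof}[Proof of Theorem~\ref{thm:ext}]
After a translation and a dilation, we may assume $D\Subset Q$ in (d) and (e). By
Lemma~\ref{lem:dual} and Proposition~\ref{prop:nec}, each of (c) and (e) implies (a).
Clearly (d) implies (e). Taking $\Omega=Q$ and $\ep=1$, we see that (b) implies (c).

Assume (a), and let $T^{-1}$ be the right inverse from Proposition~\ref{prop:suff}. Since
$\A^*W^{k,q}(D)=\im T$, the map $\mathsf P\psi=\psi-(T^{-1}\A^*\psi)|_D$ is well defined,
and it satisfies (d).

It remains to deduce (b) from (a). Take $D=D_0$, and let $u$ be $\A$-free in $Q$. By
\eqref{eq:cr} and \eqref{eq:N}, we can choose $g_u\in L^p(D_0)$ with
\[
T^*g_u=\mathsf Nu=T^*(\chi_0u),\qquad\|g_u\|_{L^p(D_0)}\le c\|u\|_{L^p(D_1)} .
\]
Define
\[
\mathsf Eu=\big(\chi_1u+\mathsf S^*\mathsf Nu\big)-\mathsf C^*g_u .
\]
The adjoint of \eqref{eq:param} gives
$T^*(\mathsf S^*T^*g_u-\mathsf C^*g_u)=T^*g_u$. Hence $\mathsf Eu-u$ vanishes in $D_1$ and
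is $\A$-free in $Q$. Moreover, $\|\mathsf Eu\|_{L^p(Q)}\le c\|u\|_{L^p(D_1)}$. Let
$\mathsf E_\ep$ act as the rescaled $\mathsf E$ on each cell contained in $\Omega$, and as
the identity elsewhere. Then $\mathsf E_\ep$ maps $U$ into $U$ and has the first two
properties in {\bf A2}.

Let $\{u_\ep\}\subset U$ be $p$-equiintegrable. The map
$u\mapsto\chi_1u+\mathsf S^*\mathsf Nu$ is linear and bounded on $L^p(Q)$ and on
$L^{2p}(Q)$, so its cellwise application preserves $p$-equiintegrability. For the
remaining term we use the compactness of $\mathsf C^*$. For every $\gamma>0$ there is
$c_\gamma$ such that $\mathsf C^*g_u$ is the sum of a function bounded by
$c_\gamma\|u\|_{L^p(Q)}$ and a function whose $L^p$ norm is at most
$\gamma\|u\|_{L^p(Q)}$. After rescaling, the first pieces are dominated by
$c_\gamma(\Me|u_\ep|^p)^{1/p}$, which is $p$-equiintegrable. The second pieces have total
$L^p$ norm at most $\gamma\|u_\ep\|_{L^p(\Omega)}$. Since $\gamma$ is arbitrary,
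$\{\mathsf E_\ep u_\ep\}$ is $p$-equiintegrable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:adm}]
By Remark~\ref{rem:compare} and Theorem~\ref{thm:ext}, (iii) implies (ii). By the same
remark and Theorem~\ref{thm:main}(1), (ii) implies (i). We now show that (i) fails
whenever (iii) does, for any choice of $Z_\ep$.

If $\kappa\in K\setminus\{0\}$, the fields $u_\ep=\chi_{0,\ep}\kappa/\delta_\ep$ have
bounded energy, and $\delta_\ep u_\ep\wk\vartheta\kappa\ne0$.

Suppose instead that (a) fails. By Proposition~\ref{prop:nec} and Lemma~\ref{lem:dual},
there are fields $u_j$, $\A$-free on $\Td$, with $\|u_j\|_{L^p(D_1)}=1$ and the following
property: every $\A$-free field in $Q$ that equals $u_j$ in $D_1$ has $L^p$ norm at least
$j$. For fixed $j$, the family $u_j(\cdot/\ep)$ is $p$-equiintegrable in $\Omega$, so
{\bf H3} gives $\limsup_\ep\F_\ep(u_j(\cdot/\ep))\le2\Lambda|\Omega|$. If
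$j(\ep)\to\infty$ slowly enough, the fields $u_\ep=u_{j(\ep)}(\cdot/\ep)$ therefore have
bounded energy. However, any $\tilde u_\ep\in U$ that equals $u_\ep$ in $\Omega_{1,\ep}$
satisfies $\|\tilde u_\ep\|^p_{L^p(\Omega)}\ge|\hat\Omega_\ep|\,j(\ep)^p\to\infty$.
\end{proof}

\begin{example}[Operators that satisfy (a)]
By Lemma~\ref{lem:plucker}, (a) holds if $\bA[\zeta]$ has constant rank on
$\CC^d\setminus\{0\}$. This covers the curl, the divergence, the divergence of symmetric
matrices and the Saint-Venant operator, see \cite[Section~2]{GS1}. Condition (a) also
holds if $\ker\bA[\omega]$ is independent of $\omega\in\R^d\setminus\{0\}$, because then
$\pl$ is constant. Examples are the Laplace and Cauchy--Riemann operators, which do not
have constant rank over $\CC$.

Finally, (a) holds for \emph{every} operator of constant rank when $d=2$. Indeed,
homogeneous polynomials in two variables with a common nontrivial zero have a common
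linear factor.
\end{example}

\begin{example}[An operator without extensions]\label{ex:bad}
The symbol of \eqref{eq:bad} is
\[
\bA[\zeta]=\begin{pmatrix}\zeta_1&\zeta_2&\zeta_3&0\\-\zeta_2&\zeta_1&0&\zeta_3\end{pmatrix}.
\]
For real $\omega$ the rows are orthogonal and have length $|\omega|$, so the rank is
constant. Also $K=\{0\}$, so {\bf A1} holds. Up to signs and repetitions, the minors of
order two are
\[
\zeta_1^2+\zeta_2^2,\qquad\zeta_1\zeta_3,\qquad\zeta_2\zeta_3,\qquad\zeta_3^2 .
\]
They are coprime, and they all vanish at $(1,\ii,0)$. Hence, for every $p$ and every
inclusion of class $C^1$, both {\bf E} and high-contrast compactness fail.

With $z=x_1+\ii x_2$ and $\psi=\psi_1+\ii\psi_2$, the adjoint is
$\A^*\psi=-(2\partial_{\bar z}\psi,\partial_3\psi)$. This elliptic operator violates
\eqref{eq:korn} on every bounded $C^1$ domain in $\R^3$.
\end{example}

\begin{example}[The role of $C^1$ regularity]\label{ex:cone}
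Keep the operator of Example~\ref{ex:bad}, and let $q>2$. We show that \eqref{eq:korn}
does hold on the double cone $D=\{|x_3|<\rho(z)\}$, where $\rho(z)=1-|z|$. By
Lemma~\ref{lem:dual}, {\bf E} then holds for $p<2$ when $D_0$ is a scaled and translated
copy of $D$.

By density it suffices to consider $\psi\in C^\infty(\overline D;\CC)$. Put
$e=\|\A^*\psi\|_{L^q(D)}$, and let
\[
m(z)=\frac12\int_{-1}^1\psi\big(z,s\rho(z)\big)\de s,\qquad\psi'=\psi-m .
\]
The chain rule and Poincar\'e's inequality in $x_3$ give
\[
\int_{|z|<1}\rho\,|\partial_{\bar z}m|^q\le ce^q,\qquad
\|\A^*\psi'\|_{L^q(D)}+\|\psi'/\rho\|_{L^q(D)}\le ce .
\]
Reflect $\psi'$ evenly in the variable $x_3$ across the graphs $x_3=\pm\rho(z)$. Multiply
the result by $\beta(x_3/\rho)$, where $\beta\in C^\infty_c(-2,2)$ equals $1$ on $[-1,1]$,
and extend it by zero. We obtain a compactly supported Lipschitz function $\Psi$ with
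$\Psi=\psi'$ in $D$ and $\|\A^*\Psi\|_{L^q(\R^3)}\le ce$. Ellipticity then yields
$\|\nabla\psi'\|_{L^q(D)}\le ce$.

Let $v$ be the Cauchy transform of $\chi_{\{|z|<1\}}\partial_{\bar z}m$. For $q>2$, the
function $|\rho|$ is a Muckenhoupt $A_q$ weight on $\CC$. The Beurling transform is
therefore bounded on $L^q(|\rho|)$, see \cite{CF}, and so
$\|\nabla v\|_{L^q(D)}\le ce$. The function $m-v$ is holomorphic in $z$ and independent of
$x_3$, hence it belongs to $\ker\A^*$. Since $\psi-(m-v)=\psi'+v$ and constants lie in
$\ker\A^*$, Poincar\'e's inequality proves \eqref{eq:korn}.
\end{example}

\begin{example}[Constant rank cannot be omitted]\label{ex:rank}
Let $d=N=p=2$, $\Omega=Q$, $D_0=(\frac13,\frac23)^2$, $\ep=1/n$, and
$\A u=(\partial_2u_1,\partial_1u_2)$. Then $U$ consists of the fields
$u=(a(x_1),b(x_2))$ with $a,b\in L^2(0,1)$.

Let $\sigma$ be $1$-periodic, with values $\frac12,0,-\frac12$ on the three thirds of
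$(0,1)$. Let $g$ be $Q$-periodic, equal to $\frac32$ at the points of $Q$ with exactly one
coordinate in $(\frac13,\frac23)$, and equal to $\frac34$ at the others. Set
\[
f_{0,\ep}(\xi)=|\xi|^2,\qquad f_1(y,\xi)=g(y)|\xi|^2+2\sigma(y_1)\xi_1\xi_2 .
\]
Hypotheses {\bf H1}--{\bf H5} hold. The integral of $\chi_1g$ over a period in either
variable is $1$. Hence, for $u\in U$,
\[
\|u\|_{L^2(\Omega)}^2=\int_{\Omega_{1,\ep}}g\Big(\frac x\ep\Big)|u|^2\de x
\le\frac32\|u\|^2_{L^2(\Omega_{1,\ep})} .
\]
Thus {\bf A1} holds, and {\bf A2} holds along this sequence with
$\mathsf E_\ep=\mathrm{Id}$. On sequences with bounded energy, both notions of
convergence reduce to weak convergence in $L^2$, and the soft energy tends to zero.

With $\bar b=\int_0^1b$, we have
\[
\F_{1,\ep}(u)=\big\|a+\bar b\,\sigma(\cdot/\ep)\big\|_{L^2}^2+\|b\|_{L^2}^2-\tfrac16\bar b^{\,2}.
\]
Weak lower semicontinuity of the norm and the recovery sequence
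$(a-\bar b\,\sigma(\cdot/\ep),b)$ show that the $\Gamma$-limit is
\[
\mathscr G(a,b)=\|a\|^2_{L^2}+\|b\|^2_{L^2}-\frac16\Big(\int_0^1b\de t\Big)^2 .
\]
For $b_0(t)=\operatorname{sign}(t-\frac12)$ we find
$\mathscr G(0,b_0)+\mathscr G(0,-b_0)=2$, whereas
$\mathscr G(0,1)+\mathscr G(0,-1)=\frac53$. The two sums would coincide for any functional
of the form $\int_\Omega f(x,u)\de x$. Hence the limit has no such representation.
\end{example}

\end{document}
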